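\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{indentfirst}

\title{On stationarity and minimal flows of $p$-adic groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{ques}{Newelski's Question}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Q}{\mathbb{Q}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
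\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\pCF}{p\mathrm{CF}}
\newcommand{\WGen}{\mathrm{WGen}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\dfg}{\mathrm{dfg}}
\newcommand{\fsg}{\mathrm{fsg}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\sq}{\subseteq}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a commutative group definable over $\Q$ which does not have definable $f$-generics. Yao and Zhang proved that all weakly generic types on $G$ are almost periodic exactly when $G$ is stationary, both over a monster model and over the Shelah expansion of any elementary extension of $\Q$.

We give a short proof of both implications. Each of the two conditions turns out to say that no $\Q$-definable function from $G$ to the value group has infinitely many thick fibres over $\N$. The main tool is that, in any $\NIP$ group with definable $f$-generics, weak genericity is definable in families.
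\end{abstract}

\section{Introduction}

A group $G$ definable in a structure $N$ gives rise to a flow, the action of $G(N)$ on the type space $S_G(N)$. Newelski \cite{New} used this flow to compare two substitutes for the generic types of a stable group. One is the set $\AP(S_G(N))$ of \emph{almost periodic} types, which is the union of the minimal subflows. The other is the set $\WGen(S_G(N))$ of \emph{weakly generic} types, which he identified with the closure of the first.

\begin{ques}
For a group definable in an $\NIP$ structure, must these two sets be equal?
\end{ques}

Pillay and Yao \cite{PY} showed that they differ for $(\mathbb R,+)^2\times \mathrm{SO}(2,\mathbb R)$. Over $\Q$, the two sets agree for groups with definable $f$-generics ($\dfg$), by \cite{Yao,PY-dfg}. Yao and Zhang settled the remaining commutative groups. Following them, a $\Q$-definable group $G$ is called \emph{stationary} if distinct global weakly generic types on $G$ have distinct restrictions to $\Q$. Equivalently, each weakly generic type over $\Q$ has exactly one global weakly generic extension.

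\begin{theorem}[Yao and Zhang \cite{YZ}]\label{Main}
Suppose that $G$ is commutative, definable over $\Q$, and not $\dfg$. Let $M\succeq\Q$, let $M_0=M^\ext$ be its Shelah expansion, and let $\M$ be a monster model.
\begin{enumerate}[(i)]
\item (Local case) $G$ is stationary iff $\AP(S_G(M_0))=\WGen(S_G(M_0))$.
\item (Global case) $G$ is stationary iff $\AP(S_G(\M))=\WGen(S_G(\M))$.
\end{enumerate}
\end{theorem}

Their proof starts from the theorem of Johnson and Yao \cite{JY} that $G$ is an extension of a definably compact group $C$ by a $\dfg$ group $H$. The implication from left to right is taken from \cite{YZ-Sta}, where it relies on the algebraicity of $\dfg$ groups \cite{PY-dfg}, on the analysis of trigonalizable groups in \cite{Yao}, and on distality. For the converse, \cite{YZ} reduces $H$ to $\Ga^s\times\Gm^t$, decides which of these groups are stationary, proves that their weakly generic types are invariant under infinitesimal translations, and then computes all almost periodic types in the enveloping semigroup.

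We start from the same decomposition and need none of the other steps. Apart from \cite{JY}, we quote only the standard background recalled below, on which the earlier proof also depends. No result of \cite{YZ} or \cite{YZ-Sta} is used.

Call a definable subset of $G$ \emph{thick} if any finitely many of its left translates have a common point. Let $\Gamma$ be the value group and $\Gamma_\infty=\Gamma\cup\{\infty\}$.

\begin{definition}\label{layered}
A $\Q$-definable group $G$ is \emph{layered} if there is a $\Q$-definable function $f:G\to\Gamma_\infty$ such that $f^{-1}(n)$ is thick for infinitely many $n\in\N$.
\end{definition}

For example, $f(x,y)=v(y/x)$ shows that $\Ga^2$ is layered. We prove that each condition in Theorem \ref{Main} holds iff $G$ is not layered. If $G$ is layered, two compactness arguments show that all the conditions fail. If it is not, we use the following result.

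\begin{theorem}\label{intro-def}
In a $\dfg$ group in an $\NIP$ theory, weak genericity is definable in families.
\end{theorem}

This moves the assumption from $\N$ to the whole value group. Quantifier elimination then shows that the $H$-coordinate of a weakly generic element has a definable type over its $C$-coordinate, and both stationarity and almost periodicity follow from that.

Several ideas are borrowed. Splitting a weakly generic element into these two coordinates comes from \cite{PY,YZ-Sta}. Being layered is a variant of the badness of \cite{YZ-Sta}, and Lemma \ref{negative} is modelled on the example in \cite{PY}. Testing $f$-genericity on indiscernible sequences of translates is due to Chernikov and Simon \cite{CS}. Lemma \ref{valuation} is the familiar separated basis argument for definability of types (see \cite{Delon,CD}). Lemma \ref{external} is the alternation argument behind honest definitions \cite{CS-ext}; see also \cite{CPS}.

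We have not seen Theorem \ref{intro-def} in the literature. It also yields the conjecture of Pillay and Yao that weakly generic types on $\dfg$ groups are almost periodic in every $\NIP$ theory (Corollary \ref{dfg-AP}).

Pillay, Yao and Zhang \cite{PYZ} state an extension of Theorem \ref{Main} to all definably amenable groups over $\Q$, which combines their decomposition theorem with work of Yao and Zhang. We know that extension only from its statement there, and the comparison above refers to the February 2023 version of \cite{YZ}. Our argument covers the extension after two small changes (Remark \ref{noncomm}).

\subsection{Notations and conventions}

Let $L$ be the language of rings and $\pCF=\Th(\Q)$, which has $\NIP$. Fix $M\succeq\Q$. The Shelah expansion $M_0=M^\ext$ has a predicate for each \emph{externally definable} set, that is, each set $\psi(M,e)$ with $\psi\in L$ and $e$ in an elementary extension of $M$. By Shelah's theorem, every set definable in $M_0$ has this form \cite[Proposition 3.23]{Sim}. We take a monster model $\M_0\succ M_0$, and use its $L$-reduct $\M$ as the monster model of $\pCF$.

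Unless stated otherwise, ``definable'' means definable in $\M$ with parameters, and a global type is a complete type over $\M$. Global types are realized in a larger model. A definable set $X$ is identified with its formula, so that we may write $X\in r$ for a type $r$. Translates are left translates. The valuation is $v$, and $\Gamma$ is the value group of $\M$. For general model theory we refer to \cite{Sim}.

The rest of this section lists the facts we quote. Section 2 proves two definability lemmas, the first of which contains Theorem \ref{intro-def}. Section 3 shows that $G$ is stationary iff it is not layered. Section 4 proves Theorem \ref{Main}.

\subsection{Definable topological dynamics}

Here the theory is arbitrary, and $G$ is a group definable over a model $N$. A definable set $X\sq G$ is \emph{generic} if $G=FX$ for some finite $F\sq G$. Thus $X$ is thick iff its complement is not generic. The set $X$ is \emph{weakly generic} if $X\cup Y$ is generic for some definable non-generic $Y$. A type is generic, or weakly generic, if all its members are.

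\begin{fact}[\cite{New}]\label{wg}
\begin{enumerate}[(i)]
\item $X$ is weakly generic iff $FX$ is thick for some finite $F\sq G$. In particular, expanding the language does not affect whether $X$ is weakly generic.
\item The definable sets which are not weakly generic form a translation invariant ideal. Hence every weakly generic set or type extends to a global weakly generic type.
\item $\WGen(S_G(N))$ is closed and contains $\AP(S_G(N))$.
\end{enumerate}
\end{fact}

We recognize almost periodic points by their return sets.

\begin{fact}[{\cite[Chapter 1]{Aus}}]\label{return}
A type $r\in S_G(N)$ is almost periodic iff, for each $X\in r$, finitely many translates of $\{g\in G(N): X\in gr\}$ cover $G(N)$. Equivalently, for each $X\in r$ there is a finite $F\sq G(N)$ such that $FX\in gr$ for all $g\in G(N)$.
\end{fact}

\subsection{Definable amenability, $\dfg$, and $\fsg$}

Here the theory is any $\NIP$ theory, and the groups are definable over a small model $N$. We write $G^{00}$ for the least type-definable subgroup of bounded index, and $G^0$ for the intersection of the definable subgroups of finite index. The latter is already the intersection of the $N$-definable normal subgroups of finite index. By compactness, any definable set containing $G^0$ contains one of these.

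A group is \emph{definably amenable} if its definable subsets carry a translation invariant, finitely additive probability measure. It is $\dfg$ (respectively $\fsg$) if it has a global type whose translates are all definable over (respectively finitely satisfiable in) one small model. Commutative groups, $\dfg$ groups and $\fsg$ groups are definably amenable.

\begin{fact}[\cite{CS}]\label{CS}
For a global type $r$ on a definably amenable group $G$, the following are equivalent: $r$ is weakly generic; the $G$-orbit of $r$ is bounded; $r$ is $G^{00}$-invariant.
\end{fact}

\begin{fact}[\cite{PY}]\label{dfg}
If $H$ is $\dfg$, then $H^{00}=H^0$.
\end{fact}

\begin{fact}[\cite{HPP,HP}]\label{fsg}
If $C$ is $\fsg$ and $Z\sq C$ is weakly generic, then $C=FZ$ for some finite $F\sq C(N)$. In particular, $Z$ is generic and meets $C(N)$.
\end{fact}

\subsection{Commutative definable groups over $\Q$}\label{setup}

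Let $P_n$ be the group of nonzero $n$-th powers. It has finite index in the multiplicative group, and contains $1+\epsilon$ whenever $v(\epsilon)>\Z$. If $v(w)$ is bounded below by an integer, there is a unique $\st(w)\in\Q$ with $v(w-\st(w))>\Z$.

\begin{fact}[\cite{Mac}]\label{QE}
Every formula over $\Q$ is equivalent to a Boolean combination of formulas $P_n(Q(x))$, with $n\geq1$ and $Q$ a polynomial over $\Q$.
\end{fact}

A group definable in $\Q$ is a topological group for a definable $p$-adic manifold structure \cite{Pil}. Compactness below refers to this topology.

\begin{fact}[{\cite[Theorem 1.1]{JY}}]\label{decomp}
A commutative $\Q$-definable group $G$ fits into an exact sequence of $\Q$-definable groups and maps
\[
1\rightarrow H\rightarrow G\xrightarrow{\ \pi\ } C\rightarrow 1,
\]
where $H$ is $\dfg$, $C$ is $\fsg$, and $C(\Q)$ is compact.
\end{fact}

In Sections 3 and 4, $G$, $H$, $C$ and $\pi$ are as in Fact \ref{decomp}. Using definable Skolem functions \cite{vdD}, fix a $\Q$-definable section $s:C\to G$ of $\pi$, and put $\rho(x)=s(\pi(x))^{-1}x\in H$. Then
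\[
x=s(\pi(x))\rho(x)\qquad\text{and}\qquad \rho(xh)=\rho(x)h\quad\text{for }h\in H.
\]
Pulling back the balls in a chart at the identity gives a $\Q$-definable family $(B_\gamma)_{\gamma\in\Gamma_\infty}$ of subsets of $C$ such that $(B_n(\Q))_{n\in\N}$ is a decreasing basis of neighbourhoods of $1$ in $C(\Q)$. Since $C(\Q)$ is compact, $B_n$ is generic for each $n\in\N$.

\section{Two definability lemmas}

The first lemma holds in any $\NIP$ theory.

\begin{lemma}\label{definable}
Let $H$ be a $\dfg$ group and $(Y_b)_b$ a family of subsets of $H$, both definable over a small model $N$.
\begin{enumerate}[(i)]
\item The set of $b$ such that $Y_b$ is weakly generic is definable over $N$.
\item There is an $N$-definable normal subgroup $H_1\leq H$ of finite index such that, whenever $Y_b$ is weakly generic, the sets $hY_b$ with $h\in H_1$ have the finite intersection property.
\end{enumerate}
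\end{lemma}

\begin{proof}
Let $d$ be a global type on $H$ whose translates are definable over a small model $N'\succeq N$. Its orbit is bounded, so it is $H^0$-invariant by Facts \ref{CS} and \ref{dfg}. Let $d^{(k)}(x_1,\dots,x_k)$ be the type of a Morley sequence of $d$ of length $k$. It is again definable over $N'$. Morley sequences are indiscernible, so by $\NIP$ there is $k$ such that $d^{(k)}$ contains the negation of
\[
\Alt(x_1,\dots,x_k):\qquad \exists y\,\exists z\ \Big(\bigwedge_{i\text{ even}}x_iz\in Y_y\ \wedge\bigwedge_{i\text{ odd}}x_iz\notin Y_y\Big).
\]
The set of $(g_1,\dots,g_k)\in H^k$ satisfying
\begin{equation}\label{noalt}
\neg\Alt(g_1x_1,\dots,g_kx_k)\in d^{(k)}
\end{equation}
is definable, and it contains $(H^0)^k$ because $d$ is $H^0$-invariant. By compactness it contains $H_1^k$ for some $N$-definable normal subgroup $H_1$ of finite index. We claim that the following are equivalent.
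\begin{enumerate}[(a)]
\item $Y_b$ is weakly generic.
\item The formula $\exists z\bigwedge_{i\leq k}x_iz\in Y_b$ belongs to $d^{(k)}$.
\item The sets $hY_b$ with $h\in H_1$ have the finite intersection property.
\end{enumerate}

(a)$\Rightarrow$(b). Take a global weakly generic type $q$ containing $Y_b$, and let $(h_1,\dots,h_k)\in H^k$ realize $d^{(k)}$ over $N'b$. The $h_i$ lie in one coset of $H^0$, and $q$ is $H^0$-invariant, so the types $h_i^{-1}q$ coincide. This one type contains all the sets $h_i^{-1}Y_b$, which therefore have a common point.

(b)$\Rightarrow$(c). Suppose that $\bigcap_{g\in F}g^{-1}Y_b=\emptyset$ for a finite $F\sq H_1$. Let $(h_1,\dots,h_k)$ realize $d^{(k)}$ over $N'bF$, and take $z$ with $h_iz\in Y_b$ for all $i$. For odd $i$ choose $g_i\in F$ with $g_ih_iz\notin Y_b$, and for even $i$ put $g_i=1$. Then $\Alt(g_1h_1,\dots,g_kh_k)$ holds, contrary to (\ref{noalt}).

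(c)$\Rightarrow$(a). There is a global type $q$ with $Y_b\in hq$ for all $h\in H_1$. Write $H=FH_1$ with $F$ finite. Then $FY_b\in hq$ for all $h\in H$, so $FY_b$ is thick.

The claim gives (ii). It also gives (i), since (b) is a definable condition on $b$ and (a) is invariant under automorphisms over $N$.
\end{proof}

The next statement is the conjecture of Pillay and Yao recorded in \cite[Conjecture 1]{Yao}. It is not needed for Theorem \ref{Main}.

\begin{coro}\label{dfg-AP}
If $H$ is a $\dfg$ group definable over a model $N$ of an $\NIP$ theory, then $\AP(S_H(N))=\WGen(S_H(N))$.
\end{coro}

\begin{proof}
Let $q\in S_H(N)$ be weakly generic and $X\in q$. The elements $h$ for which $X\triangle hX$ is not weakly generic form a subgroup $E$. It is $N$-definable by Lemma \ref{definable}, and contains $H^0$ by Facts \ref{CS} and \ref{dfg}. So $E(N)$ has finite index in $H(N)$. Since $X\in hq$ for all $h\in E(N)$, Fact \ref{return} applies.
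\end{proof}

We now return to $\pCF$.

\begin{lemma}\label{valuation}
In an elementary extension of $\Q$, let $a$ be a finite tuple and $K\supseteq\Q$ a subfield. Suppose that every $\alpha\in\Q(a)$ with $v(\alpha)>\Z$ satisfies $v(\alpha)>v(K^\times)$. Then $\tp(a/K)$ is definable over $\Q$. That is, for each formula $\varphi(x,y)$ over $\Q$ there is a formula $\delta(y)$ over $\Q$ such that $\varphi(a,b)\leftrightarrow\delta(b)$ holds for all tuples $b$ from $K$.
\end{lemma}

\begin{proof}
Every finite dimensional $\Q$-subspace $V$ of $\Q(a)$ has a basis $e_1,\dots,e_m$ with $v(e_j/e_i)>\Z$ for $i<j$. Indeed, if $V\neq0$, let $e_1$ have least valuation among the members of some basis. Then $w\mapsto\st(w/e_1)$ is a linear form on $V$ taking $e_1$ to $1$. Its kernel is $\{w\in V: v(w/e_1)>\Z\}$, and we apply induction to the kernel.

By Fact \ref{QE} we may assume that $\varphi$ is $P_n(Q(x,y))$. Take such a basis for the span of the coefficients of $Q(a,y)$, and write
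\[
Q(a,y)=\sum_{i\leq m}e_iQ_i(y),\qquad Q_i\in\Q[y].
\]
Choose $\lambda_i\in\Q^\times$ with $e_i\in\lambda_iP_n$. Let $b$ be a tuple from $K$. If all $Q_i(b)$ vanish, so does $Q(a,b)$. Otherwise let $i$ be least with $Q_i(b)\neq0$. By hypothesis $v(e_j/e_i)>v(K^\times)$ for $j>i$, so $Q(a,b)=e_iQ_i(b)(1+\epsilon)$ with $v(\epsilon)>\Z$. Hence we can take
\[
\delta(y):\qquad \bigvee_{i\leq m}\Big(P_n(\lambda_iQ_i(y))\wedge\bigwedge_{j<i}Q_j(y)=0\Big).\qedhere
\]
\end{proof}

\begin{rmk}\label{Delon}
The type $\tp(a/\Q)$ determines $\delta(\Q)$, and so determines $\delta$ up to equivalence. For $K=\Q$ the hypothesis always holds, and the lemma is Delon's theorem \cite{Delon} that externally definable sets in $\Q$ are definable.
\end{rmk}

\section{Stationarity and layered groups}

We use the notation of Section \ref{setup}.

\begin{lemma}\label{gap}
Suppose that $G$ is not layered. Let $f:H\to\Gamma_\infty$ be definable over $\Q$, and let $a$ realize a global weakly generic type on $H$. If $f(a)>\Z$, then $f(a)>\Gamma$.
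\end{lemma}

\begin{proof}
Let $H_1$ be given by Lemma \ref{definable}(ii) for the family of fibres of $f$, and let $F\sq H(\Q)$ be a set of representatives of its cosets. For each coset $A$, define a $\Q$-definable function $f_A:G\to\Gamma_\infty$ by
\[
f_A(x)=f(t\rho(x)),\qquad\text{where $t$ is the element of $F$ with }t\rho(x)\in A.
\]
Suppose that $f^{-1}(n)$ is weakly generic in $H$. Then some element $z$ of $H$ in a larger model satisfies $f(hz)=n$ for all $h\in H_1(\M)$. Let $A$ be the coset of $z$. For $g\in G(\M)$ we have $\rho(gz)=\rho(g)z$, and $t\rho(g)z\in A$ means that $t\rho(g)\in H_1$. So $f_A(gz)=n$ for all $g\in G(\M)$, which shows that $f_A^{-1}(n)$ is thick in $G$.

There are finitely many cosets and $G$ is not layered. Hence there is $n_0\in\N$ such that $f^{-1}(n)$ is not weakly generic for any integer $n>n_0$. By Fact \ref{wg}(ii), the set
\[
Y_\gamma=\{x\in H: n_0<f(x)\leq\gamma\}
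\]
is not weakly generic for any $\gamma\in\Z$. By Lemma \ref{definable}(i), this is a first order statement over $\Q$, so it holds for all $\gamma\in\Gamma$. Thus $a$ lies in no $Y_\gamma$.
\end{proof}

\begin{lemma}\label{split}
Suppose that $G$ is not layered, and let $g^*$ realize a global weakly generic type $r$ on $G$. Put $c=\pi(g^*)$, $a=\rho(g^*)$ and $K=\dcl(\M,c)$. Then
\begin{enumerate}[(i)]
\item $\tp(c/\M)$ is generic on $C$, and $\tp(a/\M)$ is weakly generic on $H$;
\item $\tp(a/K)$ is definable over $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $G$-orbit of $r$ is bounded. As $\pi$ is a surjective homomorphism, the $C$-orbit of $\tp(c/\M)$ is bounded. As $\rho(hx)=h\rho(x)$ for $h\in H$, so is the $H$-orbit of $\tp(a/\M)$. Now (i) follows from Facts \ref{CS} and \ref{fsg}.

An element of $K^\times$ has the form $\theta(c)$ for a definable function $\theta:C\to\M^\times$. By saturation, some $\gamma\in\Gamma$ exceeds $v(\theta(c_0))$ for all $c_0\in C(\Q)$. By Fact \ref{fsg}, $\tp(c/\M)$ is finitely satisfiable in $\Q$, so $v(\theta(c))<\gamma$. Thus $\Gamma$ is cofinal in $v(K^\times)$. If $\alpha\in\Q(a)$ and $v(\alpha)>\Z$, then $v(\alpha)>\Gamma$ by Lemma \ref{gap}, and hence $v(\alpha)>v(K^\times)$. Lemma \ref{valuation} gives (ii).
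\end{proof}

\begin{theorem}\label{stationary}
The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is stationary.
\item The set of global weakly generic types on $G$ is bounded.
\item $G$ is not layered.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) holds because $S_G(\Q)$ is bounded.

(ii)$\Rightarrow$(iii). Suppose that $f$ witnesses that $G$ is layered. The set of $\gamma\in\Gamma$ with $f^{-1}(\gamma)$ thick is type-definable over $\Q$ and infinite, hence unbounded. These fibres are weakly generic and pairwise disjoint, so they extend to unboundedly many global weakly generic types.

(iii)$\Rightarrow$(i). Let $r$, $c$ and $a$ be as in Lemma \ref{split}. The restriction of $r$ to $\Q$ determines $\tp(c/\Q)$ and $\tp(a/\Q)$. By Remark \ref{Delon}, each definable $Z\sq C$ has the same $\Q$-points as some $\Q$-definable $Z_0\sq C$. Then $Z\triangle Z_0$ is not generic by Fact \ref{fsg}, so $c\in Z$ iff $c\in Z_0$. Thus $\tp(c/\Q)$ determines $\tp(c/\M)$.

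By Lemma \ref{split}(ii), each statement $\varphi(a,c,b)$ with $b$ in $\M$ is equivalent to $\delta(c,b)$, where $\delta$ depends only on $\varphi$ and $\tp(a/\Q)$. So $\tp(a,c/\M)$ is determined, and with it $r=\tp(s(c)a/\M)$.
\end{proof}

\section{The main theorem}

The next two lemmas serve for both the local and the global case.

\begin{lemma}\label{negative}
Suppose that $G$ is layered and not $\dfg$, and let $N$ be $M_0$ or $\M$. Then some weakly generic type in $S_G(N)$ is not almost periodic.
\end{lemma}

\begin{proof}
The group $C$ is infinite, since otherwise a $\dfg$ type on $H$ would be one on $G$. The subgroup $\mu=\bigcap_{n\in\N}B_n(N)$ of $C(N)$ meets $C(\Q)$ trivially, so it has infinite index.

Let $f$ witness that $G$ is layered, let $I$ be the infinite set of $n\in\N$ with $f^{-1}(n)$ thick, and put
\[
X=\{x\in G:\ \pi(x)\in B_{f(x)}\}.
\]
For $n\in I$, the types containing every $G(N)$-translate of $f^{-1}(n)$ form a nonempty subflow of $S_G(N)$. Take a minimal subflow $\Omega_n$ of it. A type in $\Omega_n$ contains $X$ iff it contains $\pi^{-1}(B_n)$. The latter set is generic, so some $r_n\in\Omega_n$ contains it. Let $r$ be the limit of the $r_n$ along a nonprincipal ultrafilter on $I$. Then $X\in r$, and $r$ is weakly generic by Fact \ref{wg}(iii).

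Suppose that $g\in G(N)$ and $X\in gr$. Then $X\in gr_n$ for infinitely many $n$. For these $n$, both $r_n$ and $gr_n$ contain $\pi^{-1}(B_n)$, so $\pi(g)\in B_nB_n^{-1}$. Each $B_m$ with $m\in\N$ contains $B_nB_n^{-1}$ for all large $n$, so $\pi(g)\in\mu$. Thus $\{g\in G(N):X\in gr\}$ lies in a subgroup of infinite index, and $r$ is not almost periodic by Fact \ref{return}.
\end{proof}

\begin{lemma}\label{positive}
Suppose that $G$ is not layered. Let $r$ be a global weakly generic type on $G$ and $X\in r$. Then there is a finite $F\sq G(\Q)$ such that $FX\in gr$ for all $g\in G(\M)$.
\end{lemma}

\begin{proof}
Let $c$, $a$ and $K$ be as in Lemma \ref{split}. By part (ii) of that lemma, there is an $\M$-definable set $D\sq G$ such that
\begin{equation}\label{D}
u\in D\iff ua\in X\qquad\text{for all }u\in G(K).
\end{equation}
Since $\tp(a/\M)$ is $H^0$-invariant, the definable group $\{h\in H: Dh=D\}$ contains $H^0$. So it contains a $\Q$-definable subgroup $H_1$ of finite index in $H$. Write $H=F_1H_1$ with $F_1\sq H(\Q)$ finite. Then $DH=F_1D$.

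By (\ref{D}) we have $s(c)\in D$, so $c\in\pi(D)$ and $\pi(D)$ is generic. By Fact \ref{fsg}, $C=F_2\pi(D)$ for a finite $F_2\sq C(\Q)$. Putting $F=s(F_2)F_1$, we get $G=s(F_2)DH=FD$.

This equality remains true in the larger model. So for each $g\in G(\M)$ there is $t\in F$ with $t^{-1}gs(c)\in D$. By (\ref{D}), $gs(c)a\in tX$, and hence $FX\in gr$.
\end{proof}

\subsection{Local case}

It remains to pass from definable sets to externally definable ones.

\begin{lemma}\label{external}
Let $r^*\in S_G(\M_0)$, and suppose that its $L$-reduct $r\in S_G(\M)$ is invariant over $\Q$. Then every $M_0$-definable set $X\in r^*$ contains some $X'\in r$.
\end{lemma}

\begin{proof}
Otherwise every member of $r$ meets both $X$ and its complement. By saturation of $\M_0$, we can then choose $g_0,g_1,\dots$ such that $g_i$ realizes $r$ over $\Q g_0\dots g_{i-1}$, and $g_i\in X$ iff $i$ is even. This is a Morley sequence of $r$, so it is $L$-indiscernible.

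Write $X(M)=\psi(M,e)$ with $\psi\in L$. For each $n$, the sentence
\[
\forall x_0\dots x_n\,\exists y\ \bigwedge_{i\leq n}\big(x_i\in X\leftrightarrow\psi(x_i,y)\big)
\]
holds in $M_0$, because $e$ is a witness in an elementary extension of $M$. So it holds in $\M_0$. By compactness, some instance of $\psi$ alternates along the whole sequence $(g_i)$, contradicting $\NIP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(i)]
If $G$ is not stationary, then it is layered by Theorem \ref{stationary}, and the two sets differ by Lemma \ref{negative}.

Suppose that $G$ is stationary, and so not layered. Let $r_0\in S_G(M_0)$ be weakly generic and $X\in r_0$. Extend $r_0$ to a weakly generic $r^*\in S_G(\M_0)$. Its $L$-reduct $r$ is weakly generic by Fact \ref{wg}(i). Every conjugate of $r$ over $\Q$ is weakly generic and has the same restriction to $\Q$, so $r$ is invariant over $\Q$ by stationarity. Lemma \ref{external} gives $X'\in r$ with $X'\sq X$. Lemma \ref{positive} gives a finite $F\sq G(\Q)$ with $FX'\in gr$ for all $g\in G(\M)$. Then $FX\in gr^*$ for all such $g$, and so $FX\in gr_0$ for all $g\in G(M)$. By Fact \ref{return}, $r_0$ is almost periodic.
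\end{proof}

\subsection{Global case}

\begin{proof}[Proof of Theorem \ref{Main}(ii)]
We use Theorem \ref{stationary} again. If $G$ is not stationary, the two sets differ by Lemma \ref{negative}. If $G$ is stationary, every global weakly generic type is almost periodic by Lemma \ref{positive} and Fact \ref{return}.
\end{proof}

\begin{rmk}\label{noncomm}
Theorems \ref{Main} and \ref{stationary} hold for any definably amenable $\Q$-definable group with an exact sequence as in Fact \ref{decomp}. By \cite[Theorem A]{PYZ}, every definably amenable group over $\Q$ has one. Once the sequence is given, we used commutativity only twice.

The first use was to show, in Lemma \ref{split}, that $\tp(a/\M)$ is weakly generic. In general, put $u=s(c)$ and $a'=g^*u^{-1}=uau^{-1}$. The map $x\mapsto xs(\pi(x))^{-1}$ commutes with left translation by $H$, so the proof given there applies to $a'$. Thus $\tp(a'/\M)$ is weakly generic and $\tp(a'/K)$ is definable over $\Q$. For a formula $\varphi(x,y)$, let $\delta(h,y)$ be the definition of $\varphi(hx,y)$. The $\Q$-definable set of $h$ satisfying $\forall y\,(\delta(h,y)\leftrightarrow\delta(1,y))$ contains $H^0$. Hence $\tp(a'/K)$ is $H^0(K)$-invariant. Conjugation by $u$ preserves $H^0(K)$, so $\tp(a/K)$ is $H^0(K)$-invariant too. Therefore $\tp(a/\M)$ is weakly generic, and the proof continues as before.

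The second use was the equality $DH=F_1D$ in Lemma \ref{positive}. In general, first replace $H_1$ by the intersection of its $G$-conjugates. This group is $\Q$-definable and contains $H^0$, so it still has finite index in $H$. As $H$ and $H_1$ are now normal in $G$, we have $DH=HD=F_1H_1D=F_1DH_1=F_1D$.
\end{rmk}

\end{document}
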